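\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the local form of space-times with homogeneous hypersurfaces in the presence of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gomes wrote static plane symmetric metrics as explicit functionals of their matter content, and asked which other symmetries allow this. We answer the question for all Lie groups acting simply transitively on non-null hypersurfaces, in every dimension $n+1\ge4$ and every signature. If the Lie algebra is abelian or that of real hyperbolic space, the metric is given by quadratures in terms of an arbitrary energy-momentum tensor, with fluxes and non-diagonal stresses allowed. For every other Lie algebra there is no such formula in any coordinate: with a non-zero cosmological constant as the only source, almost no solution is given by quadratures. In four dimensions this leaves the Bianchi types I and V, and one additional rotational symmetry always restores the formula.
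\end{abstract}

\section{Introduction}

When a Newtonian mass distribution depends only on the height above a plane, two integrations give its potential. All that remains is to ask whether the matter is in equilibrium. Gomes \cite{G15,G13} found that static plane symmetric space-times behave in the same way. In a suitable coordinate the metric is an explicit functional of the density and pressures, and Einstein equations follow from $\nabla_\mu T^\mu_\nu=0$. He called this a Birkhoff-type theorem with matter, and closed \cite{G15} by asking for which classes of symmetry it holds.

To study this question, let a Lie group $G$ of dimension $n\ge3$, with Lie algebra $\g$, act simply transitively on non-null hypersurfaces. Locally the metric is
\begin{equation}\label{metric}
g=\eta\,N(z)^2\,dz^2+h_{ij}(z)\,\omega^i\omega^j ,\qquad \eta=\pm1 ,
\end{equation}
where the $\omega^i$ are left-invariant forms. The matrix $h$ may have any signature and need not be diagonal. This includes all Bianchi cosmologies, stationary cylinders, and the space-times of \cite{G15}.

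A prime denotes $d/dz$ and a dot denotes $N^{-1}d/dz$. We put
\[
K=\tfrac12h^{-1}\dot h,\qquad \theta=\tr K,\qquad \sigma=K-\tfrac{\theta}{n}\one ,
\]
and write $\Ric_h$ and $R_h$ for the Ricci endomorphism and the scalar curvature of an orbit. A cosmological constant is counted as part of $T^\mu_\nu$, whose components refer to the coframe $(dz,\omega^i)$. Einstein equations $R^\mu_\nu-\frac12R\,\delta^\mu_\nu=T^\mu_\nu$ consist of the evolution equation
\begin{equation}\label{evol}
\dot K+\theta K=\eta\,(\Ric_h-S),\qquad S=(T^i_j)-\frac{T^\mu_\mu}{n-1}\,\one ,
\end{equation}
and the Hamiltonian and momentum constraints
\begin{equation}\label{constr}
\eta\,(\theta^2-\tr K^2)-R_h=2\,T^z_z ,\qquad
\tr(KD_X)=N^{-1}\,T(\partial_z,X)\quad(X\in\g).
\end{equation}
Here $D_XY=[X,Y]-(\tr\operatorname{ad}_Y)\,X$, so that $\tr(KD_X)$ is the divergence of $K$ evaluated on $X$.

A function is given \emph{by quadratures} from some functions of $z$ if it is obtained from them, from $z$ and from complex constants by finitely many algebraic operations, derivatives, primitives and exponentials. Taking a root of a polynomial counts as an algebraic operation. A function obtained from $z$ and constants alone is \emph{Liouvillian}. We say that a class of symmetry has the \emph{Birkhoff property} if, for every solution in the class and near every orbit in an open dense set, there is a coordinate $z$ in which the metric is given by quadratures from the functions $T^\mu_\nu(z)$.

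Our main result is that \emph{the class (\ref{metric}) has the Birkhoff property if and only if}
\begin{equation}\label{hyp}
[X,Y]=\alpha(X)\,Y-\alpha(Y)\,X\qquad\text{for some }\alpha\in\g^* .
\end{equation}
The algebra (\ref{hyp}) is abelian for $\alpha=0$, and otherwise it is that of real hyperbolic space. For $n=3$ these are the Bianchi types I and V.

For these algebras the metric is as follows. Choose a non-degenerate symmetric matrix $h_0$, a number $H_0>0$ and a traceless $h_0$-self-adjoint matrix $\sigma_0$. We require the constraints (\ref{constr}) to hold at $z=0$ with $h=h_0$, $K=H_0\one+\sigma_0$ and $N=1/H_0$. Let $\Pi$ be the traceless part of $(T^i_j)$, put $\kappa_0=h_0^{-1}(\alpha,\alpha)$, and define successively
\begin{align}
\kappa&=e^{-2z}\Big[\kappa_0+\frac2n\int_0^z dw\,e^{2w}\,\alpha_iT^i_z\Big],\label{kappa}\\
H^2&=e^{-2nz}\Big[H_0^2+2\eta\int_0^z dw\,e^{2nw}\Big(\frac{T^i_i+nT^z_z}{n(n-1)}-(n-1)\kappa\Big)\Big],\label{H}\\
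\sigma&=e^{-nz}\Big[\sigma_0-\eta\int_0^z dw\,e^{nw}\,\frac{\Pi}{H}\Big].\label{sigma}
\end{align}
Let $\sigma_b(z)$ be the eigenvalues of $\sigma$, let $u_b(z)$ be eigenvectors depending algebraically on $\sigma$, and let $\vartheta^b(z)$ be the dual forms. With $c_b=h_0(u_b(0),u_b(0))$, the metric is
\begin{equation}\label{solution}
g=\eta\,\frac{dz^2}{H^2}+\sum_{b=1}^n c_b\,
\exp\Big(2\int_0^z dw\,\Big[1+\frac{\sigma_b}{H}+\vartheta^b(u_b')\Big]\Big)\,(\vartheta^b)^2 .
\end{equation}
Non-real terms occur in conjugate pairs, so $g$ is real.

Using the volume as a coordinate is a standard device for fluids of types I and V \cite{SKMHH,Chr}, and the spherical case is classical \cite{OV}. The harder half of our result is the converse. Earlier work in that direction concerns particular four-dimensional models. Types VIII and IX fail tests for integrability of the Hamiltonian system \cite{LMC,MSS}, and the vacuum equations of type VII$_h$ reduce to a Painlev\'e equation \cite{TC}. On the other hand, the type II equations with a cosmological constant have been integrated when there is an extra rotation \cite{Val,CS}. We know of no earlier result that excludes quadratures for all the remaining groups, in all dimensions and for every choice of coordinate.

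Section \ref{sec:form} proves (\ref{solution}), treats the cases in which it degenerates, and adds the four-dimensional metrics with a rotational isotropy. Section \ref{sec:no} proves the converse. Section \ref{sec:fluids} applies both to fluids, and the last section discusses the scope of the results.

\section{The local form of the metric}\label{sec:form}

\begin{thm}\label{t1}
Let $\g$ be as in (\ref{hyp}) and let $T^\mu_\nu(z)$ be smooth. Suppose that $\sigma_0$ has distinct eigenvalues, or that $h_0$, $\sigma_0$ and $\Pi(z)$ are diagonal in a fixed basis $u_b$. If $T$ is symmetric and conserved with respect to the metric (\ref{solution}), then Einstein equations hold near $z=0$. Conversely, a solution has this form near any orbit where $\theta\ne0$ and the same supposition holds.
\end{thm}

\begin{proof}
For any left-invariant metric $h$, put $a=h^{-1}\alpha$ and $\kappa_h=\alpha(a)$. Its connection is $\nabla_XY=h(X,Y)\,a-\alpha(Y)X$, which has constant curvature $-\kappa_h$ \cite{Mil,Nom}. Hence
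\[
\Ric_h=-(n-1)\kappa_h\one,\qquad \tr(KD_X)=-n\,\alpha(\sigma X).
\]
Also $\dot\kappa_h=-2\alpha(Ka)$. So for any metric (\ref{metric}) with $N\theta=n$,
\begin{equation}\label{kh}
\kappa_h'=-2\kappa_h+\tfrac2n\,\alpha_iR^i_z .
\end{equation}

We first show that the orbit metric in (\ref{solution}) satisfies
\begin{equation}\label{hA}
h'=2hA,\qquad A=\one+\sigma/H .
\end{equation}
This is clear in the diagonal case. Otherwise, the diagonal entries of (\ref{hA}) in the basis $u_b$ hold by the choice of the exponent in (\ref{solution}). The matrix $h\sigma$ is symmetric by construction. So is $h\sigma'=-nh\sigma-\eta h\Pi/H$, because $T$ is symmetric. Therefore $h'\sigma$ is symmetric, that is, $(\sigma_b-\sigma_c)\,h'(u_b,u_c)=0$. This gives the remaining entries of (\ref{hA}).

It follows that $K=H\one+\sigma$ and $N\theta=n$. Formulas (\ref{H}) and (\ref{sigma}) are the integrals of the trace and of the traceless part of
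\[
\dot K+\theta K=\eta\,\big(-(n-1)\kappa\one-S\big).
\]
Put $\delta=\kappa_h-\kappa$ and $E^\mu_\nu=R^\mu_\nu-\frac12R\,\delta^\mu_\nu-T^\mu_\nu$. The last equation says that $(R^i_j)-S=-(n-1)\,\delta\,\one$. From this, (\ref{kappa}) and (\ref{kh}) we get
\[
(E^i_j)=\big((n-1)^2\delta-E^z_z\big)\one ,\qquad
\delta'=-2\delta+\tfrac2n\,\alpha_iE^i_z .
\]
The tensor $E$ is symmetric, so the $E^i_z$ are linear combinations of the $E^z_j$. It is also conserved, so each $(E^z_\nu)'$ is a linear combination of the components of $E$. Thus $(\delta,E^z_\nu)$ obeys a closed, linear, homogeneous system. It vanishes at $z=0$ by the choice of constants, and hence $E=0$.

Conversely, given a solution with $\theta\ne0$, take $z=\frac1{2n}\ln(\det h/\det h_0)$, oriented so that $N\theta=n$. Then (\ref{kh}) and (\ref{evol}) integrate to (\ref{kappa})--(\ref{sigma}). The matrix $h$ is diagonal in the basis $u_b$, and the diagonal entries of (\ref{hA}) integrate to (\ref{solution}).
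\end{proof}

Repeated eigenvalues and orbits of constant volume are covered by the next theorem.

\begin{thm}\label{t2}
Let $\g$ be as in (\ref{hyp}). Near each orbit in an open dense set, any solution falls under one of two cases:
\begin{enumerate}
\item[(i)] $N=1/H$ and $A=\one+\sigma/H$, with $H$ and $\sigma$ given by (\ref{kappa})--(\ref{sigma});
\item[(ii)] $\theta\equiv0$, $N=1$ and $A=\sigma_0-\eta\int_0^z dw\,\Pi$.
\end{enumerate}
In both cases
\begin{equation}\label{hhat}
h=\exp\Big(-\int_0^z dw\,(\hat h'-2\hat hA)\,\hat h^{-1}\Big)\,\hat h ,
\end{equation}
where $\hat h$ is a rational function of $A$ and finitely many of its derivatives, and the integrand lies in a fixed commutative algebra of matrices. In particular, the class has the Birkhoff property.
\end{thm}

\begin{proof}
On an open dense set, either $\theta\ne0$ or $\theta$ vanishes identically nearby. The formulas for $N$ and $A=NK$ follow as above. It remains to solve $h'=2hA$, using that $h$ is symmetric.

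The symmetric solutions of $\hat h'=2\hat hA$ are the symmetric matrices satisfying
\[
\hat h'=\hat hA+A^{T}\hat h,\qquad \hat hA-A^T\hat h=0 .
\]
Differentiate the second equation repeatedly, eliminating $\hat h'$ by the first. This gives an increasing sequence of linear systems for $\hat h(z)$, with coefficients polynomial in $A$ and its derivatives. On an open dense set the first $n^2+2$ of them have locally constant ranks, so two consecutive ranks agree. Work on an interval where this is so. The solution spaces $\mathcal S(z)$ of the stabilized system are preserved by the first equation. Hence they consist exactly of the values of the symmetric solutions.

Every solution of $\hat h'=2\hat hA$ equals $ch$ for a constant matrix $c$. Therefore $\mathcal S(z)=\mathcal A\,h(z)$, where
\[
\mathcal A=\{c:\ c\,h(z)\text{ is symmetric for all }z\}.
\]
For $c,d\in\mathcal A$ we have $(cdh)^T=dch$. So $cd\in\mathcal A$ if and only if $cd=dc$. Let $\mathcal C$ be a maximal commuting subset of $\mathcal A$. It is then a commutative algebra containing $\one$. By maximality, the linear conditions
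\[
\hat h\in\mathcal S(z),\qquad c\,\hat h\ \text{ symmetric for all }c\in\mathcal C
\]
define the space $\mathcal C\,h(z)$.

Cramer's rule gives a solution $\hat h(z)$ of these conditions, rational in $A$ and its derivatives, with $\hat h(0)=h(0)$. Write $\hat h=d(z)h$ with $d(z)\in\mathcal C$ and $d(0)=\one$. Then $(\hat h'-2\hat hA)\hat h^{-1}=d'd^{-1}$, and commutativity gives (\ref{hhat}). The exponential in a fixed commutative algebra is expressed by scalar exponentials and polynomials.
\end{proof}

Conservation remains sufficient in case (i), since the proof of Theorem \ref{t1} uses only (\ref{hA}). In case (ii) one must also impose the trace of (\ref{evol}), which is the algebraic relation $\tr S=-n(n-1)\kappa_h$.

In four dimensions we may also have a group $G_4$ with a rotational isotropy. By the classification in \cite{EM} (see also \cite{SKMHH}, ch.~13), a spatially homogeneous space-time with continuous isotropy either admits a group of type V, or is locally
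\begin{equation}\label{lrs}
g=\eta N^2dz^2+U(z)\,(dt+\ell\varpi)^2+b(z)^2\,d\Omega_k^2
\end{equation}
up to an overall sign. Here $d\Omega^2_k$ is a surface of constant curvature $k$, $d\varpi$ is its area form, and $\ell$ is constant. We allow both signs of $\eta$ and $U$, which includes stationary metrics with a NUT parameter. The Einstein tensor is diagonal, so we write $T=\diag(T_0,T_1,T_2,T_2)$ in the order of the terms of (\ref{lrs}).

\begin{thm}\label{t3}
The class (\ref{lrs}) has the Birkhoff property for all $k$ and $\ell$. Where $\dot b\neq0$ and $T_0\ne T_1$, the solutions are $b=z$, $\eta N^2=1/f$ and
\begin{align*}
\hat U&=U_0\exp\Big(-2\int_{z_0}^z dw\,\frac{wT_0'+2(T_0-T_2)}{w\,(T_0-T_1)}\Big),\\
zf&=z_0f_0+\int_{z_0}^z dw\,\Big(k+w^2T_1-\frac{3\ell^2\hat U}{4w^2}\Big),\\
U&=U_0\exp\int_{z_0}^z\frac{dw}{wf}\,\Big(k-f+w^2T_0-\frac{\ell^2\hat U}{4w^2}\Big),
\end{align*}
subject only to the conservation of $T$.
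\end{thm}

\begin{proof}
With $\nu=\ell^2U/b^4$, the Ricci eigenvalues of an orbit are $\nu/2$ and, twice, $k/b^2-\nu/2$. For $b=z$, two of Einstein equations are
\begin{equation}\label{lrseq}
(zf)'=k+z^2T_1-\frac{3\ell^2U}{4z^2},\qquad
zf\,\frac{U'}{U}=k-f+z^2T_0-\frac{\ell^2U}{4z^2},
\end{equation}
and conservation reads
\[
T_0'+(T_0-T_1)\frac{U'}{2U}+\frac2z\,(T_0-T_2)=0 .
\]
If $T_0\ne T_1$, conservation is equivalent to $U=\hat U$. The formulas for $f$ and $U$ are then the integrals of (\ref{lrseq}). The third Einstein equation follows from these two and the contracted Bianchi identity.

If $T_0\equiv T_1$, subtracting the equations (\ref{lrseq}) gives $f=(c+\ell^2/4z^2)\,U$ with $c$ constant. The first of them is then a linear first-order equation for $U$.

If $b$ is constant and $U$ is not, take $z=|U|^{1/2}$ and $\eta N^2=1/f$. The equation for $T_2$ becomes $f'=2z\,(T_2+\nu/4)$, where $\nu$ is a known function of $z$. If $b$ and $U$ are both constant, take $N=1$. These cases cover an open dense set of orbits.
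\end{proof}

For $\ell=0$ and $k=1$ these are the usual formulas for a static star \cite{OV}.

\section{The groups that admit no local form}\label{sec:no}

Fix $\lambda\ne0$ and consider metrics with $R^\mu_\nu=\lambda\delta^\mu_\nu$, so that $S=\lambda\one$ and $2T^z_z=-(n-1)\lambda$. The components of $T$ are constant. The Birkhoff property would therefore make $N$ and $h$, and hence $\theta$, Liouvillian in some coordinate.

Let $\dd=\{D_X:X\in\g\}$. This is a space of traceless matrices of dimension at most $n$, and the momentum constraints are $\tr(KD)=0$ for $D\in\dd$. Let $\cX$ be the set of complex pairs $(h,K)$, with $h$ and $hK$ symmetric, that satisfy (\ref{constr}). We restrict $h$ to the Zariski open set where
\begin{itemize}
\item $h$ is invertible and $R_h\neq(n-1)\lambda$;
\item the momentum constraints have maximal rank;
\item the form $\theta^2-\tr K^2$ is non-degenerate on their solution space.
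\end{itemize}
This set is not empty. Indeed, for positive definite $h$ the form is Lorentzian and the solution space contains the timelike vector $\one$. That space has dimension at least $n(n-1)/2\ge3$. So $\cX$ is a smooth irreducible variety, fibred in quadrics, and (\ref{evol}) together with $\dot h=2hK$ defines a vector field on it.

\begin{thm}\label{t4}
Let $n\ge3$, let $\g$ not be of the form (\ref{hyp}), and let $\lambda\ne0$. There is a countable union of proper algebraic subvarieties of $\cX$ with the following property. If the initial data of an Einstein metric lie outside it, then there is no coordinate $z$, on any interval, in which both $N$ and $\theta$ are Liouvillian. In particular, the class (\ref{metric}) does not have the Birkhoff property in any signature.
\end{thm}

The exceptional set has measure zero among the real points of $\cX$. Real points exist for every $\lambda$ when $h$ is definite. They exist in every signature when $\eta\lambda<0$: take $h$ large and $K$ a multiple of $\one$. So the last assertion follows from the first.

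The plan is to show that quadratures force a certain Lie algebra to be solvable, that solvability survives a contraction of $\g$ to the Heisenberg algebra, and that it fails there. The Lie algebra is that of Malgrange's Galois groupoid \cite{Mal}. Lemmas \ref{l1}--\ref{l3} adapt ideas of Casale on quadratures \cite{Cas}, and the projection and specialization theorems of \cite{BCD,CD}. We prove the versions we need, in which the independent variable is not fixed in advance.

A \emph{system} is an irreducible complex variety $\cY$, of dimension $m+1$, with a non-zero rational vector field $v$. Only the direction of $v$ matters, and $\cY$ may be replaced by any Zariski open subset. Near a regular point $p$ the trajectories form an $m$-dimensional manifold $\Sigma_p$. In coordinates $(u,y_1,\dots,y_m)$ with $vu\ne0$, it is the slice $u=\text{const}$.

Fix $r\ge1$. A \emph{frame} at $p$ is the $r$-jet of a local biholomorphism $(\C^m,0)\to(\Sigma_p,p)$. Frames form an algebraic variety $F(\cY)$. Since $\Sigma_p$ does not change as $p$ moves along a trajectory, trajectories lift to $F(\cY)$. The lifts are the solutions of the variational equations of order $r$. An \emph{invariant} is a rational function on $F(\cY)$ that is constant along the lifts.

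A vector field on $\Sigma_p$ moves frames. This identifies $r$-jets of vector fields at $p$ with tangent vectors to $F(\cY)$ at a frame, modulo the lifted trajectory. At a generic frame, call a jet \emph{admissible} if it annihilates the differentials of all invariants. It suffices to test a transcendence basis of the field of invariants. Define iterated brackets by $B_0(\xi)=\xi$ and
\[
B_{j+1}(\xi_1,\dots,\xi_{2^{j+1}})=\big[B_j(\xi_1,\dots,\xi_{2^j}),\,B_j(\xi_{2^j+1},\dots,\xi_{2^{j+1}})\big].
\]
The value of $B_r$ at $p$ depends only on $r$-jets. We call $\cY$, or its function field, \emph{$r$-solvable} if at a generic frame $B_r$ vanishes at $p$ whenever all its arguments are admissible. This says that a multilinear map vanishes on the kernel of a matrix over the function field of $F(\cY)$. It therefore remains true over any larger field.

\begin{lem}\label{l1}
Suppose that $\cY$ has coordinates $(z,y_1,\dots,y_m)$ in which $vz=1$ and $vy_i=a_iy_i+b_i$, where $a_i$ and $b_i$ are algebraic functions of $z,y_1,\dots,y_{i-1}$. Then $\cY$ is $r$-solvable for $r\ge2m$.
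\end{lem}

\begin{proof}
Transport between nearby slices $z=\text{const}$ has the form $y_i\mapsto P_iy_i+Q_i$, where $P_i$ and $Q_i$ depend only on $y_1,\dots,y_{i-1}$. Let $J$ be the group of $r$-jets of biholomorphisms of $(\C^m,0)$, and let $\Delta$ be the algebraic subgroup of jets of this form. After a translation, a frame consists of a point $(z,y)$ and an element $\varphi\in J$. Along a lifted trajectory the coset $\Delta\varphi$ is constant. So rational functions on the variety $\Delta\backslash J$ are invariants, and an admissible jet is tangent to the cosets. It is therefore the jet of a field
\[
\textstyle\sum_i\,(p_iy_i+q_i)\,\partial_{y_i},\qquad p_i,q_i\text{ functions of }y_1,\dots,y_{i-1}.
\]
These fields form a Lie algebra in which every two steps of the derived series remove one more component. Thus $B_r=0$ on it.
\end{proof}

\begin{lem}\label{l2}
Let $\pi:\cY\to\cZ$ be a dominant rational map with $d\pi(v_\cY)=f\,v_\cZ$ and $f\ne0$. If $\cY$ is $r$-solvable, so is $\cZ$. If $\pi$ is generically finite, the converse also holds.
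\end{lem}

\begin{proof}
Let $\dim\cY=m'+1$ and $\dim\cZ=m+1$. Let $F'$ be the variety of $r$-jets of submersions from $(\C^{m'},0)$ to the local spaces of trajectories of $\cZ$. A generic such jet is uniquely $\varphi\circ\rho$, where $\varphi$ is a frame and $\rho:(\C^{m'},0)\to(\C^m,0)$ is a jet restricting to the identity on $\C^m$. Lifted trajectories and vector fields act on $\varphi$ only. So the first integrals on $F'$ are generated by the invariants of $\cZ$ and the coefficients of $\rho$, and an admissible jet annihilates them all.

Composition with $\pi$ is a dominant map $F(\cY)\to F'$. After rescaling $v_\cY$, it gives an extension of differential fields $\mathbb K\subset\mathbb L$. The field $\mathbb K$ and the constants of $\mathbb L$ are linearly disjoint over the constants of $\mathbb K$ (\cite{Kol}, ch.~II, \S1). Hence a derivation of $\mathbb K$ that kills its constants extends to a derivation of $\mathbb L$ that kills the constants of $\mathbb L$.

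This means that every admissible jet $\xi$ on $\cZ$ lifts to an admissible jet $\zeta$ on $\cY$. Since frames are invertible, $\zeta$ and $\xi$ are $\pi$-related to order $r$. Then $B_r(\zeta_1,\dots)=0$ projects to $B_r(\xi_1,\dots)=0$.

If $\pi$ is generically finite, it identifies jets at generic points, and invariants of $\cZ$ pull back to invariants of $\cY$. So jets admissible for $\cY$ are admissible for $\cZ$, which gives the converse.
\end{proof}

We shall use some standard facts on valuations (\cite{ZS}, ch.~VI, \S14). A discrete valuation of a function field is \emph{divisorial} if its residue field has transcendence degree one less than the field. Such valuations are exactly the orders of vanishing along hypersurfaces of smooth models. By blowing up, they include the order along any proper smooth subvariety. The restriction of a divisorial valuation to a subfield is trivial or divisorial, because passing to residue fields cannot increase the transcendence degree of an extension.

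\begin{lem}\label{l3}
Let $\cW$ be an irreducible hypersurface of a smooth variety $\cY$. Suppose that, at a generic point of $\cW$, the field $v$ is regular, non-zero and tangent to $\cW$. If $\cY$ is $r$-solvable, so is $\cW$.
\end{lem}

\begin{proof}
Choose coordinates with $\cW=\{y_1=0\}$ and $vu=1$. Then $vy_1=\psi y_1$ with $\psi$ regular. Substitute $y_1=t\tilde y$, where $t$ is a constant parameter. We obtain a family of systems $\cY_t$ that is regular at $t=0$. For $t\ne0$ it is isomorphic to $\cY$. The system $\cY_0$ is $\cW$ together with the equation $v\tilde y=\psi|_\cW\,\tilde y$.

Let $I_1,\dots,I_s$ be a transcendence basis of the invariants of $\cY$, regarded as functions on the family $F(\cY_t)$. The order along $t=0$ restricts to a non-trivial, hence divisorial, valuation of $\C(t,I_1,\dots,I_s)$. This field therefore contains functions $\tilde I_1,\dots,\tilde I_s$ that are generically regular along $t=0$ and have algebraically independent restrictions there. (This step is a form of Ziglin's lemma \cite{Zig}.)

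Near a generic point of $t=0$, the common kernel of the $d\tilde I_i$ at fixed $t$ is a vector bundle. For generic $t\ne0$ it is the space of admissible jets, so $B_r$ vanishes on it. By continuity $B_r$ vanishes on it at $t=0$. There the $\tilde I_i$ are invariants of $\cY_0$, so the kernel contains all admissible jets of $\cY_0$. Thus $\cY_0$ is $r$-solvable, and so is $\cW$ by Lemma \ref{l2}.
\end{proof}

We now return to Einstein equations. Over $\C$ we may rescale $g$ and the arc length by constants, and so assume $\eta=1$ and $\lambda=-1/n$.

Let $\mu_H$ be the bracket whose only non-zero relation is $[e_{n-1},e_n]=e_1$. It defines the sum of the Heisenberg algebra and an abelian one. For this bracket and diagonal $h$,
\begin{equation}\label{ricH}
\Ric_h=\tfrac{\nu}{2}\diag(1,0,\dots,0,-1,-1),\qquad \nu=\frac{h_1}{h_{n-1}h_n}.
\end{equation}
For diagonal $K$ put $P=K_1-K_{n-1}-K_n$. Then (\ref{evol}) gives the closed system
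\begin{equation}\label{heis}
\dot\theta=1-\theta^2-\tfrac12\nu,\qquad
\dot P=-\theta P+\tfrac32\nu-\tfrac1n,\qquad
\dot\nu=2P\nu .
\end{equation}

\begin{lem}\label{l4}
The system (\ref{heis}) on $\C^3$ is not $r$-solvable for any $r$.
\end{lem}

\begin{proof}
Put $q=\sqrt{\theta^2-1}$, $\beta=1-1/n$ and
\[
u=\frac\theta q,\qquad x=\frac{P+\theta/n}{q},\qquad y=\frac{\nu}{2q^2}.
\]
Then $\dot q=-uq^2(1+y)$ and $\dot u=q\,(u^2-1)(1+y)$, and (\ref{heis}) becomes
\begin{equation}\label{fuchs}
\frac{dx}{du}=\frac{y\,(2+\beta+ux)}{(1+y)(u^2-1)},\qquad
\frac{dy}{du}=\frac{2y\,(x+\beta u+uy)}{(1+y)(u^2-1)} .
\end{equation}
The two systems share the double cover obtained by adjoining $q$. By Lemma \ref{l2} it suffices to treat (\ref{fuchs}).

\emph{Holonomy.} Consider the solution $x=y=0$, with $u\in\C\setminus\{\pm1\}$. Give $x$ weight $1$ and $y$ weight $2$, and let $O(j)$ denote terms of weight at least $j$. With $y=(u^2-1)^\beta\tilde y$,
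\[
\frac{dx}{du}=(2+\beta)(u^2-1)^{\beta-1}\,\tilde y+O(3),\qquad
\frac{d\tilde y}{du}=\frac{2x\tilde y}{u^2-1}+O(4).
\]
Take a loop based at a generic $u_0$ along which $(u^2-1)^\beta$ returns to its initial value. Transport along it is a germ of biholomorphism of the slice $u=u_0$,
\[
\Phi(x,\tilde y)=\big(x+a\tilde y+O(3),\ \tilde y+bx\tilde y+O(4)\big),
\]
where
\[
a=(2+\beta)\oint(u^2-1)^{\beta-1}du,\qquad b=\oint\frac{2\,du}{u^2-1}.
\]
For the loop that winds $n$ times around $u=1$, we get $a=0$ and $b=2\pi in$. For the figure eight around $1$ and $-1$, the number $a$ is a non-zero multiple of
\[
(1-e^{2\pi i\beta})\int_{-1}^1(1-u^2)^{\beta-1}du .
\]
This is finite and non-zero because $0<\beta<1$. So the two pairs $(a,b)$ are linearly independent. From now on we write $y$ for $\tilde y$ on the slice.

\emph{Admissible fields.} On $\C[[x,y]]$, the map $\Phi$ acts as the identity plus an operator that raises weights. Its logarithm is therefore a formal vector field
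\[
\xi=a\,y\partial_x+b\,xy\partial_y+(\text{terms raising weights by at least }2).
\]
The iterates are $\Phi^j=\exp(j\xi)$, and their Taylor coefficients are polynomials in $j$.

An invariant, restricted to the slice, is a quotient $I_1/I_2$ of polynomials. By analytic continuation along the loop, it is preserved by the action of $\Phi^j$ on frames. Thus
\[
(I_1\circ\Phi^j)\,I_2=I_1\,(I_2\circ\Phi^j)\qquad(j\in\mathbb Z).
\]
Each Taylor coefficient of this identity is polynomial in $j$, so we may differentiate it at $j=0$. We find that the prolongation of $\xi$ annihilates $I_1/I_2$.

The formal fields with this property, for all invariants, form a Lie algebra $\mathfrak m$. Their jets are admissible over the fraction field of $\C[[x,y]]$. So if (\ref{fuchs}) were $r$-solvable, $B_r$ would vanish on $\mathfrak m$.

\emph{Brackets.} By the independence of the pairs $(a,b)$, the algebra $\mathfrak m$ contains fields with lowest-weight parts $y\partial_x$ and $xy\partial_y$. It is enough to show that $B_r$ is non-zero on some iterated brackets of these two homogeneous fields.

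Put $V_f=y\,(f_y\partial_x-f_x\partial_y)$, so that $[V_f,V_{\tilde f}]=V_{V_f\tilde f}$. The two fields are $V_y$ and $V_{-x^2/2}$. Bracketing the first repeatedly with the second gives $V_{yx^c}$ for all $c\ge0$. Moreover,
\[
\big[V_{y^px^c},\,V_{y^px^{d}}\big]=p\,(d-c)\,V_{y^{2p}x^{c+d-1}} .
\]
By induction on $r$, the values of $B_r$ on the fields $V_{yx^c}$ include non-zero multiples of $V_{y^{2^r}x^d}$ for infinitely many $d$. Hence $B_r\neq0$ on $\mathfrak m$.
\end{proof}

Every algebra not of the form (\ref{hyp}) contracts to $\mu_H$ \cite{Lau}. We need a contraction in which the momentum constraints also behave well, since they could otherwise leave extra conditions in the limit. Let $\mu$ be the bracket of $\g$.

\begin{lem}\label{l5}
Suppose that $\g$ is not of the form (\ref{hyp}). There are a smooth algebraic curve $C$, a point $0\in C$, and a regular family $(\mu_t,\dd_t)$, $t\in C$, of brackets and of subspaces of constant dimension, such that:
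\begin{enumerate}
\item[(i)] for $t\ne0$, $(\mu_t,\dd_t)$ is obtained from $(\mu,\dd)$ by a change of basis that depends rationally on $t$;
\item[(ii)] $\mu_0=\mu_H$, and $\dd_0$ consists of strictly upper triangular matrices.
\end{enumerate}
\end{lem}

\begin{proof}
If $[X,Y]$ always lies in the span of $X$ and $Y$, then $\g$ has the form (\ref{hyp}) (\cite{Mil}, Example 1.7). So there is a basis with $[e_{n-1},e_n]=e_1$. Multiply $e_{n-1}$ and $e_n$ by $\epsilon^2$, $e_1$ by $\epsilon^4$, and the other vectors by $\epsilon^3$. As $\epsilon\to0$ the bracket tends to $\mu_H$.

Consider the closure of the $GL_n(\C)$-orbit of $([\mu],\dd)$ in the product of the projective space of brackets and a Grassmannian. The orbit of $[\mu_H]$ is the variety of flags consisting of a line inside a subspace of codimension two. It is closed, and $[\mu_H]$ is its only point fixed by the upper triangular group. The part of the closure lying over this orbit is non-empty, projective and invariant. By Borel's fixed point theorem \cite{Bor}, it contains a point $([\mu_H],\dd_0)$ fixed by the upper triangular group.

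Approach this point along a curve in the orbit, and lift the curve to $GL_n(\C)$ after a finite covering. Scalar matrices rescale $\mu$ and fix $\dd$, so we can arrange that $\mu_0=\mu_H$.

The space $\dd_0$ is invariant under the diagonal group. It is therefore spanned by diagonal matrices and matrix units $E_{ij}$. If it contains some $E_{ij}$ with $i>j$, it also contains the diagonal matrix $[E_{ji},E_{ij}]$. So it suffices to exclude a non-zero diagonal element $d$.

Such a $d$ is traceless, and $\dd_0$ contains $E_{ij}$ whenever $i<j$ and $d_i\ne d_j$. There are at least $n-1$ such pairs, with equality only if all but one of the $d_i$ agree. Since $\dim\dd_0\le n$, the matrix $d$ must be a multiple of $\one-nE_{ii}$ for some $i$.

Now the Ricci tensor of a homogeneous metric is divergence free. So $\tr(\Ric_hD)=0$ for $D\in\dd_t$ and $t\ne0$, and by continuity also for $t=0$. But for $h=\one$, (\ref{ricH}) shows that $\tr\big(\Ric_h(\one-nE_{ii})\big)$ equals $-\frac{n+1}2$, $-\frac12$ or $\frac{n-1}2$. None of these is zero, which is a contradiction.
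\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\Bbbk\subset\C$ be a countable algebraically closed field containing $\lambda$ and the structure constants. The exceptional set is the union of all proper subvarieties of $\cX$ defined over $\Bbbk$. Let $\cZ$ be a variety with function field $\Bbbk(\theta,\dot\theta,\ddot\theta,\dots)\subset\Bbbk(\cX)$. Suppose that a solution has data outside the exceptional set, and that $N$ and $\theta$ are Liouvillian in some coordinate $z$.

\emph{Step 1: $\cZ$ is $r$-solvable for some $r$.}
The solution is analytic in arc length, and no non-zero element of $\Bbbk(\cX)$ vanishes identically on it. So $\Bbbk(\cZ)$ embeds in the meromorphic functions of $z$ on a subinterval, and its derivation becomes $N^{-1}d/dz$.

By hypothesis, $N$ and all elements of $\Bbbk(\cZ)$ are algebraic over a field $\C(z,y_1,\dots,y_m)$ of the following kind. Its generators are algebraically independent, and $y_i'=a_iy_i+b_i$ with $a_i,b_i$ algebraic over $\C(z,y_1,\dots,y_{i-1})$. Only finitely many complex numbers occur in the algebraic equations for $N$, $a_i$, $b_i$ and the generators of $\Bbbk(\cZ)$. Let $c_1,\dots,c_s$ be a transcendence basis over $\Bbbk$ of the field that these numbers generate.

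Adjoining $N$, $a_i$, $b_i$ and $\Bbbk(\cZ)$ to $\Bbbk(c,z,y)$ gives a finite extension closed under $d/dz$. It is the function field of a $\Bbbk$-variety that dominates $\cZ$. Regard the $c_j$ as the first variables of the tower, with $c_j'=0$. After extending scalars to $\C$, Lemmas \ref{l1} and \ref{l2} show that $\cZ$ is $r$-solvable for some $r$.

\emph{Step 2: a family containing the Heisenberg solutions.}
With $(\mu_t,\dd_t)$ from Lemma \ref{l5}, consider the triples $(t,h,K)$ that satisfy the Hamiltonian constraint for $\mu_t$ and the equations $\tr(KD)=0$ for $D\in\dd_t$. Let $\cW$ be the subset where $t=0$, $h$ and $K$ are diagonal, and $\theta\ne0$. There the linear equations hold automatically. So $\cW$ is smooth and irreducible, and it is cut out of the diagonal pairs by the Hamiltonian constraint alone.

At a point of $\cW$ the constraints are independent as equations for $K$. The linear ones are independent because $\dd_0$ is strictly upper triangular. The variation $\delta K=\one$ preserves them and changes $\theta^2-\tr K^2$ by $2(n-1)\theta\ne0$.

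Hence, near $\cW$, the triples form a smooth variety $\cY$ that submerses onto the space of pairs $(t,h)$. By Lemma \ref{l5}(i), $\cY$ is birational to $C\times\cX$. The evolution equations, with $t$ constant, define a regular vector field on $\cY$, and it is tangent to $\cW$ by (\ref{ricH}). As $\theta$ does not depend on the basis, $\C(\cZ)$ is the subfield of $\C(\cY)$ generated by $\theta$ and its derivatives.

On $\cW$ the functions $\theta,P,\nu$ are algebraically independent, since the Hamiltonian constraint can be solved for $K_{n-1}-K_n$. They satisfy (\ref{heis}), so
\[
\nu=2(1-\theta^2-\dot\theta),\qquad P=\dot\nu/2\nu .
\]
Thus the restrictions of $\theta,\dot\theta,\ddot\theta$ to $\cW$ generate the function field of (\ref{heis}).

\emph{Step 3: specialization.}
The order of vanishing along $\cW$ is a divisorial valuation of $\C(\cY)$. The derivation does not decrease it, because $\cW$ is invariant. Restrict this valuation to $\C(\cZ)$, and let $\mathbb F$ be the residue field. Then $\mathbb F$ is a differential field containing the function field of (\ref{heis}).

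If the restriction is trivial, then $\mathbb F\cong\C(\cZ)$ is $r$-solvable. Otherwise it is divisorial, and $\mathbb F$ is the function field of a hypersurface in a smooth model of $\cZ$. The derivation preserves the valuation ring and its maximal ideal, and it is non-zero on $\mathbb F$. So Lemma \ref{l3} applies, and again $\mathbb F$ is $r$-solvable.

By Lemma \ref{l2}, the system (\ref{heis}) is then $r$-solvable. This contradicts Lemma \ref{l4}.
\end{proof}

\section{Applications to simple fluids}\label{sec:fluids}

\emph{Static plane symmetry.} The class of \cite{G15} has $n=3$, $\alpha=0$, $\eta=-1$, $T^z_z=-p$ and $(T^i_j)=\diag(\rho,-p_\parallel,-p_\parallel)$. Writing $\sigma=\varsigma\,\diag(2,-1,-1)$, Theorem \ref{t1} gives
\begin{align*}
H^2&=e^{-6z}\Big[H_0^2-\frac13\int_0^zdw\,e^{6w}(\rho-2p_\parallel-3p)\Big],\\
\varsigma&=e^{-3z}\Big[\varsigma_0+\frac13\int_0^zdw\,e^{3w}\,\frac{\rho+p_\parallel}{H}\Big],
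\end{align*}
with $p(0)=3(H_0^2-\varsigma_0^2)$. The one remaining condition is the equilibrium equation
\[
p'+(\rho+p)\Big(1+\frac{2\varsigma}{H}\Big)+2(p-p_\parallel)\Big(1-\frac{\varsigma}{H}\Big)=0 .
\]
Unlike the main formula of \cite{G15}, these remain valid where $p=0$. The price is that they need $\theta\ne0$, and that the equilibrium equation now contains integrals.

\emph{Cosmological fluids.} Take $\eta=1$, $h$ negative definite, and a non-tilted fluid with $p=(\gamma-1)\rho$ for a constant $\gamma$. With a cosmological constant $\Lambda$ we have $T^z_z=\rho+\Lambda$ and $T^i_j=(\Lambda-p)\delta^i_j$. For the algebras (\ref{hyp}), our formulas reduce to the familiar solution
\begin{gather*}
\tfrac{n(n-1)}2\,\big(H^2+\kappa_0e^{-2z}\big)=\Lambda+\rho_0e^{-n\gamma z}+\tfrac12\tr\sigma_0^2\;e^{-2nz},\\
h=h_0\,e^{2z}\exp\Big(2\sigma_0\int_0^z dw\,\frac{e^{-nw}}{H}\Big).
\end{gather*}

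For every other algebra, every $\gamma$ and every $\Lambda\neq0$, the conclusion of Theorem \ref{t4} holds for the fluid as well. To see this, add $\rho$ as a coordinate on $\cX$ and $\cY$, with $\dot\rho=-\gamma\theta\rho$, and include $\gamma$ in $\Bbbk$. The density enters (\ref{evol}) and the Hamiltonian constraint linearly, and the momentum constraints are unchanged. Define $\cW$ as before, with the extra invariant condition $\rho=0$. The three steps of the proof then apply unchanged.

Thus, \emph{for $\Lambda\ne0$, the general non-tilted cosmology with a linear equation of state is given by quadratures if and only if $\g$ has the form (\ref{hyp}).} In four dimensions, it is not so given for any of the types II, III, IV, VI, VII, VIII and IX.

\section{Concluding remarks}

Theorems \ref{t1}, \ref{t2} and \ref{t4} decide the question of \cite{G15} for all simply transitive actions on non-null hypersurfaces in dimension at least four. With Theorem \ref{t3}, they decide it for all spatially homogeneous classes in four dimensions: the Birkhoff property holds exactly when there is a continuous isotropy or the group is of type I or V. Since the obstruction involves only the mean curvature and the arc length, it cannot be avoided by adding a shift vector or by changing the invariant frame with $z$.

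Theorem \ref{t4} concerns generic solutions, and it excludes any family of formulas meant to cover all matter. It does not exclude special solutions, or formulas restricted to special sources. In particular the hypothesis $\lambda\ne0$ is needed, as Taub's explicit vacuum solution of type II shows \cite{Taub}. We have not determined which groups admit quadratures when $\lambda=0$, and we have not treated orbits with continuous isotropy in higher dimensions.

\end{document}
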